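\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\wtMM}{\widetilde{\mathcal M}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Open books, submersions, and contractible Reeb orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of D\"orner, Geiges and Zehmisch
on contractible Reeb orbits in contact open books whose binding is
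of restricted contact type in a subcritical Stein manifold. The open book
enters through a single complex-valued function on the symplectisation,
and the orbit comes from a single rescaling argument. The proof needs
no normal form near the binding, no compactness theorem from symplectic
field theory, and no approximation by non-degenerate contact forms.
\end{abstract}

\maketitle

\section{Introduction}

The Weinstein conjecture~\cite{wein79} predicts a periodic orbit for every
Reeb flow on a closed contact manifold. Hofer~\cite{hofe93} discovered
that such an orbit, in fact a contractible one, is detected by a
holomorphic plane of finite energy in the symplectisation.
In dimension~$3$ the conjecture was proved for planar open books by
Abbas--Cieliebak--Hofer~\cite{ach05}, and then in general by
Taubes~\cite{taub07}. In higher dimensions,
D\"orner--Geiges--Zehmisch~\cite{dgz14} found a condition on the binding
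of a supporting open book that forces a contractible orbit, whatever the
page and the monodromy; see Theorem~\ref{thm:main}. For later results
on the conjecture for other open books see \cite{acu17,dgz17,mozh20}.

The proof in \cite{dgz14} has a geometric and an analytic half. The first
establishes a page-preserving normal form near the binding. From this it
builds a higher-dimensional version of Eliashberg's
cobordism~\cite{elia04} to a symplectic fibration, with a stable
Hamiltonian collar. Klukas~\cite{kluk12} has given another construction
of the cobordism, which starts from the model contact structure on an
abstract open book. The second half follows
Geiges--Zehmisch~\cite{geze12}. It applies the compactness theorem of
symplectic field theory~\cite{behwz03} to a family of holomorphic
spheres, locates a plane in the limiting building, and treats
degenerate contact forms by approximation.

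This paper keeps the strategy of~\cite{dgz14}, which is to cap off the
binding and to study the spheres in a cap of the kind introduced by
McDuff~\cite{mcdu91}. Both halves of the argument, however, are replaced
by more elementary ones.

On the geometric side, a defining function of the open book extends
homogeneously to a submersion $F$ from the symplectisation to $\C$ with
symplectic fibres. The inequality behind this is known from work of
Bourgeois~\cite{bour02} and Giroux~\cite{giro20}, and it is written out by
Lisi--Marinkovi\'c--Niederkr\"uger~\cite{lmn19}. The point here is that
$\{|F|<\eps\}$ contains a whole negative end of the
symplectisation, however small $\eps$ may be. So the gluing of the cap
has to be checked only along the fibre $\{F=0\}$, where a cut-off
function and Thurston's trick~\cite{thur76} suffice. The maximum
principle for $F$ then confines the spheres.

On the analytic side, every sphere in question determines a univalent
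function. Normalising this function fixes the parametrisation of the
sphere, and the classical area theorem then rules out bubbles near the
divisor at infinity. Elsewhere the length--area argument of
Ahlfors~\cite{ahlf35} rules out all bubbles except Hofer's planes.
Rescaling arguments that dispense with non-degeneracy go back
to~\cite{hofe93}, cf.~\cite{mani16}. A different choice of
parametrisation leading to gradient bounds for spheres can be found
in~\cite{fais24}.

We quote two results beyond textbook material: Cieliebak's splitting
theorem, which is also the starting point in~\cite{dgz14}, and Hofer's
theorem on finite energy planes. No result of \cite{dgz14} or
\cite{geze12} is used, nor is Gromov's compactness theorem.

\section{The main theorem}
\label{section:main}

Throughout, $(M,\xi)$ is a closed, connected contact manifold of
dimension $2n+1\geq 5$. Contact structures are cooriented, contact forms
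$\alpha$ respect the coorientation, and $M$ is oriented by
$\alpha\wedge(d\alpha)^n$. We write $R_{\alpha}$ for the Reeb vector field.

An open book $(B,\theta)$ on $M$ has a \emph{binding} $B$, which is a closed
submanifold with a tubular neighbourhood $B\times D^2$, and a fibration
$\theta\colon M\setminus B\to S^1$ that extends the angle of the polar
coordinates $(r,\theta)$ on~$D^2$. It \emph{supports} $\xi$ in the sense
of Giroux~\cite{giro02} if some contact form $\alpha_0$ for $\xi$ makes
the fibres positively symplectic and their oriented boundary $B$
positively contact. In formulae:
\begin{itemize}
\item[(ob-i)] $d\theta\wedge(d\alpha_0)^n>0$ on $M\setminus B$,
\item[(ob-ii)] $\alpha_0\wedge(d\alpha_0)^{n-1}\wedge
r\,dr\wedge d\theta>0$ at the points of~$B$.
\end{itemize}
By (ob-i) and Stokes's theorem, $B$ is not empty.

A Stein manifold carries the symplectic form $-d(d\psi\circ J)$ of an
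exhausting strictly plurisubharmonic function~$\psi$. It is
\emph{subcritical} if $\psi$ can be taken to be a Morse function whose
indices are all smaller than the complex dimension. An embedding of $B$
as a hypersurface in a symplectic manifold is of \emph{restricted
contact type} if the symplectic form has a global primitive $\mu$ that
restricts to a contact form for $\xi\cap TB$.

\begin{thm}[D\"orner--Geiges--Zehmisch]
\label{thm:main}
Suppose that $\xi$ is supported by $(B,\theta)$, and that
$(B,\xi\cap TB)$ has an embedding of restricted contact type into a
subcritical Stein manifold. Then $R_{\alpha}$ has a periodic orbit
contractible in~$M$, for every contact form $\alpha$ with $\ker\alpha=\xi$.
\end{thm}

As usual, the period need not be the minimal one. The form $\alpha$ may be
degenerate and unrelated to the open book, and $B$ may be disconnected.

\section{From open books to symplectic submersions}

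On $\C$ we write $\tau=\frac12(x\,dy-y\,dx)$ and $\sigma=d\tau$, and
$D_{\eps}$ is the open disc of radius~$\eps$. Call a complex-valued
function $F$ on a symplectic manifold $(W^{2n+2},\omega)$
\emph{positive} if
\[ \omega^n\wedge F^*\sigma>0 \]
for the orientation given by $\omega^{n+1}$. Equivalently, $F$ is a
submersion with symplectic fibres, and $dF$ is orientation-preserving on
the symplectic complement $(\ker dF)^{\omega}$.

\begin{lem}
\label{lem:F}
For every contact form $\beta$ defining $\xi$ there is a smooth function
$f\colon M\to\C$ with zero set $B$ such that $F=\rme^sf$ is positive on
the symplectisation $\bigl(\R\times M,d(\rme^s\beta)\bigr)$.
\end{lem}

\begin{proof}
First let $\beta=\alpha_0$. Choose a small $r_0>0$ such that the
inequality (ob-ii) holds on $\{r\leq r_0\}$. Let $\rho(r)$ be a smooth
non-decreasing function, equal to $r$ near $0$ and constant for
$r\geq r_0$, and extend it over $M$ by this constant. Set
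$f=\rho\,\rme^{\rmi\theta}$. Then
$F^*\sigma=\rme^{2s}(\rho^2\,ds+\rho\,d\rho)\wedge d\theta$, and
$(d(\rme^s\alpha_0))^n\wedge F^*\sigma$ equals
\[ \rme^{(n+2)s}\,ds\wedge\Bigl(\rho^2\,d\theta\wedge(d\alpha_0)^n+
n\,\alpha_0\wedge(d\alpha_0)^{n-1}\wedge\rho\,d\rho\wedge d\theta\Bigr).\]
Both summands in the bracket are non-negative. The first is positive
off $B$ by (ob-i), and the second is positive along $B$ by (ob-ii).

For $\beta=\rme^h\alpha_0$, pull back by $(s,x)\mapsto(s+h(x),x)$.
This turns $\rme^s\alpha_0$ into $\rme^s\beta$, and $f$ into~$\rme^hf$.
\end{proof}

\section{An interpolation result}

Let $\beta$, $f$ and $F$ be as in Lemma~\ref{lem:F}, and set
$\beta_B=\beta|_{TB}$. Since $F$ is a submersion, $f$ vanishes
transversely. With $\pr\colon B\times D^2\to B$ the projection,
$(\pr,f)$ is therefore a diffeomorphism from $\{|f|<\eps\}$ to
$B\times D_{\eps}$ for all small $\eps>0$. Hence the coordinates
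$(s,\pr,F)$ give an identification
\begin{equation}
\label{eqn:coord}
\{s\geq 0,\ |F|<\eps\}=[0,\infty)\times B\times D_{\eps}.
\end{equation}
We regard $\beta_B$, $\tau$ and $\sigma$ as forms on this product.

\begin{prop}
\label{prop:glue}
Given $\delta>0$, there are constants $k,\eps>0$ and a $1$-form
$\lambda$ on $W_-:=\{s\leq\delta,\ |F|<\eps\}\subset\R\times M$ such that
\begin{itemize}
\item[(i)] $\lambda=\rme^s\beta$ for $s\leq 0$,
\item[(ii)] $\lambda=\rme^s\beta_B+k\tau$ near $s=\delta$,
\item[(iii)] $d\lambda$ is symplectic, and $F$ is positive for~$d\lambda$.
\end{itemize}
\end{prop}

\begin{proof}
Choose smooth functions $\chi,\kappa\colon[0,\delta]\to[0,1]$ of~$s$, both
equal to $0$ near $0$ and to $1$ near~$\delta$, with $\kappa=1$ on the
support of~$\chi$. On $[0,\delta]\times B\times D_{\eps}$ put
\[ \lambda'=(1-\chi)\,\rme^s\beta+\chi\,\rme^s\beta_B,\qquad
\lambda=\lambda'+k\kappa\tau,\]
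and extend $\lambda$ by~(i). Only (iii) needs proof, and only for
$s\in[0,\delta]$.

We compute at the points of the compact set
$Z=[0,\delta]\times B\times\{0\}$. There $\tau$ vanishes, so
$d\lambda=d\lambda'+k\kappa\sigma$. The forms $\lambda$, $\lambda'$ and
$\rme^s\beta$ have the same pull-back to~$Z$, and the wedge product of a
form with $\sigma$ depends only on its restriction to $\ker dF=TZ$. Thus
\[ (d\lambda)^n\wedge\sigma=(d\lambda')^n\wedge\sigma
=(d(\rme^s\beta))^n\wedge\sigma=:\Omega,\]
which is positive by Lemma~\ref{lem:F}, and
\[ (d\lambda)^{n+1}=(d\lambda')^{n+1}+(n+1)\,k\kappa\,\Omega.\]
Off the support of $\chi$, the first summand is positive and the second
is non-negative. On the support of $\chi$ we have $\kappa=1$, so the sum is
positive for large~$k$. Fix such a~$k$. The inequalities
$(d\lambda)^{n+1}>0$ and $(d\lambda)^n\wedge\sigma>0$ hold
along~$Z$, hence on $[0,\delta]\times B\times D_{\eps}$ once $\eps$ is
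small enough.
\end{proof}

\begin{rem}
By (ii), one can attach $C\times D_{\eps}$ to $W_-$ for any
symplectic manifold $C$ with concave boundary $(B,\beta_B)$, and there
are no corners to smooth. The hypersurface $\{|F|=\eps/2\}$ in the
resulting manifold plays the role of the symplectic fibration
in \cite{elia04,dgz14,kluk12}.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}

Fix a contact form $\alpha$ for~$\xi$. We argue by contradiction and assume
that $R_{\alpha}$ has no contractible periodic orbit.

\subsection{Capping the binding}

Cieliebak's theorem~\cite{ciel02}, cf.\ \cite[Theorem~14.16]{ciel12},
says that a subcritical Stein manifold is symplectomorphic to a product
$(V\times\C,\omega_V+\sigma)$. Here $(V,J_V)$ is Stein, and
$\omega_V=-d(d\psi\circ J_V)$ for an exhausting strictly
plurisubharmonic function $\psi$ on~$V$. So we have $B\subset V\times\C$,
with $\dim V=2n-2>0$, and a global primitive $\mu$ restricting to a
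contact form on~$B$. Extend $\mu|_{TB}$ to a contact form $\beta$
for~$\xi$, and choose $F=\rme^sf$ as in Lemma~\ref{lem:F}.

Replacing $V$ by a finite disjoint union of copies, we arrange that each
component of $V\times\C$ contains exactly one component of~$B$. Since
$H_{2n-1}(V\times\C;\Z_2)=0$, the hypersurface $B$ bounds a compact
domain~$K$. The Liouville vector field of $\mu$ is transverse to~$B$. It
points out of~$K$, by Stokes's theorem for $(d\mu)^n$ on each component.

Let $z$ be the coordinate on the $\C$-factor. Rescale this coordinate and
choose a regular value $c$ of $\psi$ so that
$K\subset\{\psi<c,\ |z|<1\}$. Outside the unit disc, change the area form
of $\C$ into one that extends to an area form on~$\CP^1$. The change is
the differential of a $1$-form on $\C$ vanishing on the unit disc, and
we add this $1$-form to~$\mu$. Then
\[ C:=(V\times\CP^1)\setminus\Int K \]
has a split symplectic form $\omega_C$, with primitive $\mu$ on
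$\{z\neq\infty\}$. The Liouville flow provides a collar
$[0,\delta]\times B$ of $\partial C$ inside $\{\psi<c,\ |z|<1\}$ on which
$\mu=\rme^s\beta_B$.

Now apply Proposition~\ref{prop:glue} and use \eqref{eqn:coord} to form
\[ (W,\omega):=(W_-,d\lambda)\cup_{[0,\delta]\times B\times D_{\eps}}
(C\times D_{\eps}),\]
where $\omega=\omega_C+k\sigma$ outside~$W_-$. This is a symplectic
manifold without boundary. The projection to $D_{\eps}$ extends $F$ to a
positive function on~$W$. The form $\mu+k\tau$ extends $\lambda$ to a
primitive of $\omega$ on $W\setminus\{z=\infty\}$. Here and below,
conditions on $\psi$ and $z$ describe subsets of $C\times D_{\eps}$.

Write $\alpha=\rme^h\beta$. Multiplying $\alpha$ by a small constant, we
may assume that $h<0$ and $\rme^h|f|<\eps/2$. In terms of $t=s-h$, the
subset $E:=\{s\leq h\}$ of $W_-$ becomes
\[ E=(-\infty,0]\times M,\qquad\lambda|_E=\rme^t\alpha.\]
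We shall also use the following subsets of~$W$:
\begin{align*}
W_0&:=\{|F|<\eps/2\}, & P&:=\{\psi\geq c\}\cup\{|z|\geq 1\},\\
U&:=W_0\setminus(E\cup P), & Q&:=\{|F|\leq\eps/2\}\setminus\{\psi>c\}.
\end{align*}
The set $U$ is open with compact closure, and $Q$ is the union of $E$ and
a compact set. The set $W_0$ is connected, because every component of $C$
meets~$B$, and every point of $W_0\cap W_-$ is moved into $E$ by
decreasing~$s$.

\subsection{The almost complex structure on $W$}

Let $J$ be an $\omega$-compatible almost complex structure with the
following properties.
\begin{itemize}
\item[(J1)] On $P\subset V\times\CP^1\times D_{\eps}$ it equals
$J_V\oplus\rmi\oplus\rmi$.
\item[(J2)] On $\{|F|\geq\eps/2\}$ we have $dF\circ J=\rmi\,dF$.
\item[(J3)] On $E$ it is \emph{cylindrical}: it is independent of~$t$,
preserves~$\xi$, and sends $\partial_t$ to~$R_{\alpha}$.
\end{itemize}
To find $J$, use the splitting $TW=\ker dF\oplus(\ker dF)^{\omega}$.
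On the first summand take any compatible complex structure equal
to $J_V\oplus\rmi$ over~$P$. On the second take the pull-back of $\rmi$
under~$dF$, which is compatible because $F$ is positive. This gives (J1)
and~(J2). A modification near $E$ then achieves~(J3).
The three conditions leave us free to perturb $J$ on~$U$.

\subsection{Holomorphic spheres in $(W,J)$}

Since $\dim V>0$, there is a point $p_0\in V$ with $\psi(p_0)>c$. Let
$A\in H_2(W)$ be the class of $\{p_0\}\times\CP^1\times\{0\}$, and let
$\wtMM$ be the space of $J$-holomorphic maps $u\colon\CP^1\to W$ in the
class $A$ whose image meets~$W_0$. We call $u$ \emph{standard} if it lies
in $P$ and has the form $\zeta\mapsto(p,\gamma(\zeta),w)$ with
$\gamma\in\Aut(\CP^1)$. Write $\Delta\subset\CP^1$ for the complement of
the closed unit disc. Part (iii) of the next lemma is modelled on
\cite[Lemma~5.2]{geze12}.

\begin{lem}
\label{lem:spheres}
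Every $u\in\wtMM$ has the following properties.
\begin{itemize}
\item[(i)] $|F\circ u|\leq\eps/2$.
\item[(ii)] $z\circ u$ maps $u^{-1}(\{|z|>1\})$ biholomorphically
onto~$\Delta$. In particular, $u$ is simple.
\item[(iii)] If $u$ meets $\{\psi>c\}$, or if $u$ misses~$U$, then $u$
is standard.
\end{itemize}
Consequently, $u$ is standard or lies in~$Q$.
\end{lem}

\begin{proof}
(i) Otherwise, by (J2) and the maximum principle, the set where
$|F\circ u|$ is maximal would be open as well as closed. Then $u$ would
miss~$W_0$.

(ii) For every $z_0\in\Delta$, the properly embedded hypersurface
$\{z=z_0\}$ has intersection number $1$ with~$A$. So $u$ meets all these
hypersurfaces and is contained in none. By the identity theorem, the
holomorphic function $z\circ u$ takes the value $z_0$ at finitely many
points, and the intersection number is the sum of its multiplicities there.
Hence each value $z_0\in\Delta$ is taken exactly once.

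(iii) If $u$ meets $\{\psi>c\}$, consider the set where $\psi\circ u$
attains its maximum over the compact set $u^{-1}(\{\psi\geq c\})$. It is
closed, and it is open by subharmonicity. So $u$ lies in~$P$.

Now suppose that $u$ misses~$U$. The complement of $U$ is the disjoint
union of the closed sets $E$ and $P\cup\{|F|\geq\eps/2\}$, and by (ii) the
sphere lies in the latter. There $F$ is holomorphic, so $F\circ u$ is
constant. Thus $u$ lies in~$W_0$, and hence again in~$P$.

The components in $V$ and $D_{\eps}$ of a holomorphic sphere in $P$ are
constant, since these factors are exact. The remaining component has
degree $1$ by~(ii).
\end{proof}

\subsection{The moduli space}

We use the basic transversality theorem \cite[Theorem~3.1.6 and
Remark~3.2.3]{mcsa12}. It says that after a generic compatible
perturbation of $J$ on~$U$, every simple holomorphic sphere meeting $U$ is
regular, i.e.\ its linearised Cauchy--Riemann operator is onto. Moreover,
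the regular simple spheres in the class $A$ form a manifold of dimension
$\dim W+2c_1(A)$. Fix such a~$J$.

The elements of $\wtMM$ that miss $U$ are standard. They are regular,
too, since their linearised operator is the Dolbeault operator of
$\mathcal{O}(2)\oplus\mathcal{O}^n$. This also shows that $c_1(A)=2$.
So $\wtMM$ is a manifold of dimension $2n+6$. The group $\Aut(\CP^1)$ acts
freely and properly on simple spheres, and we obtain a smooth map
\[ \ev\colon\MM:=\wtMM\times_{\Aut(\CP^1)}\CP^1\longrightarrow W,
\qquad [u,\zeta]\longmapsto u(\zeta),\]
between manifolds of dimension $2n+2$.

\subsection{Two estimates from function theory}

By Lemma~\ref{lem:spheres}~(ii), the function $z\circ u$ has a single
pole, which is simple. Hence every $u\in\wtMM$ can be reparametrised so that
\[ z\circ u(\zeta)=\zeta+O(1/\zeta)\quad\text{as $\zeta\to\infty$}.\]
We then call $u$ \emph{normalised}. Give $\CP^1$ the round metric
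$|d\zeta|/(1+|\zeta|^2)$.

\begin{lem}
\label{lem:area}
If $u$ is normalised, then $|d(z\circ u)|\leq 2$ on
$u^{-1}(\{|z|>3\})$ with respect to the round metrics.
\end{lem}

\begin{proof}
The inverse of $z\circ u$ is an injective holomorphic map on $\Delta$ of
the form $g(z)=z+\sum_{j\geq 1}b_jz^{-j}$. For such a map, the area
theorem \cite[Theorem~2.1]{dure83} says that $\sum j|b_j|^2\leq 1$.
In particular $|b_j|\leq 1$. For $|z|>3$ this yields
$|g(z)-z|\leq 1/2$ and $|g'(z)-1|\leq 1/4$, so that
\[ |dg|=|g'(z)|\,\frac{1+|z|^2}{1+|g(z)|^2}
\geq\frac34\Bigl(\frac67\Bigr)^2>\frac12.\qedhere\]
\end{proof}

The second estimate is the length--area argument. In the K\"ahler
setting its conclusion is familiar from~\cite{grom91}.

\begin{lem}
\label{lem:ahlfors}
Let $v\colon\C\to X$ be holomorphic for a compatible almost complex
structure $J$ on an exact symplectic manifold $(X,d\eta)$. If $\eta$ is
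bounded along $v$ in the metric $d\eta(\,\cdot\,,J\,\cdot\,)$, then $v$ is
constant.
\end{lem}

\begin{proof}
Let $L>0$ be a bound for $|\eta|$. Write $a(r)$ for the area of $v|_{D_r}$
and $\ell(r)$ for the length of $v|_{\partial D_r}$. Stokes's theorem gives
$a\leq L\ell$. Since $v$ is conformal, the Cauchy--Schwarz inequality
gives $\ell^2\leq 2\pi r\,a'$. If $a(r_1)>0$ for some~$r_1$, we arrive at
the contradiction
\[ \frac{1}{a(r_1)}\geq\int_{r_1}^{\infty}\frac{a'}{a^2}\,dr
\geq\int_{r_1}^{\infty}\frac{dr}{2\pi L^2r}=\infty.\qedhere\]
\end{proof}

\subsection{The gradient bound}

Our assumption on $R_{\alpha}$ enters through the following result
\cite[Theorem~31]{hofe93}. It holds in all dimensions and without any
non-degeneracy hypothesis, cf.~\cite{mani16}.

\begin{thm}[Hofer]
\label{thm:hofer}
Let $\alpha$ be a contact form on a closed manifold~$M$, and $J$ a
cylindrical almost complex structure on $\R\times M$ compatible with
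$d(\rme^t\alpha)$. Suppose there is a non-constant $J$-holomorphic map
$v\colon\C\to\R\times M$ with
\[ \sup_{\varphi}\int_{\C}v^*d(\varphi(t)\,\alpha)<\infty,\]
where $\varphi$ ranges over the smooth non-decreasing functions
$\R\to[0,1]$. Then $R_{\alpha}$ has a contractible periodic orbit.
\end{thm}

We also use elliptic regularity, in the form of
\cite[Theorem~4.1.1]{mcsa12}: a sequence of holomorphic curves that
locally has values in a compact set and uniformly bounded first derivatives
has a $C^{\infty}_{\mathrm{loc}}$-convergent subsequence.

Fix a Riemannian metric on $W$ that is a product metric on
$E=(-\infty,0]\times M$. Let $\NN\subset\wtMM$ be the set of normalised
spheres lying in~$Q$.

\begin{prop}
\label{prop:bound}
The derivatives of the maps in $\NN$ are uniformly bounded.
\end{prop}

\begin{proof}
Suppose that $u_{\nu}\in\NN$ and $m_{\nu}:=\max|du_{\nu}|\to\infty$.
Choose rotations $\gamma_{\nu}$ of $\CP^1$ sending $0$ to a point where
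the maximum is attained, and define
\[ v_{\nu}\colon\C\longrightarrow Q,\qquad
v_{\nu}(\zeta)=u_{\nu}\bigl(\gamma_{\nu}(\zeta/m_{\nu})\bigr).\]
For the euclidean metric on $\C$ we have $|dv_{\nu}|\leq 1=|dv_{\nu}(0)|$.
After passing to a subsequence, we are in one of two cases.

\emph{Case 1: $v_{\nu}(0)$ converges in~$Q$.}
Then a subsequence of $(v_{\nu})$ converges to a non-constant holomorphic
map $v\colon\C\to Q$. By Lemma~\ref{lem:area} we have
$|d(z\circ v_{\nu})|\leq 2/m_{\nu}$ on $v_{\nu}^{-1}(\{|z|>3\})$, so
$z\circ v$ is locally constant on $v^{-1}(\{|z|>3\})$.

If $v$ meets a hypersurface $\{z=z_0\}$ with $|z_0|>3$, the preimage of
that hypersurface is therefore open and closed. So $v$ lies in the
compact subset $Q\cap\{z=z_0\}$ of the exact symplectic manifold
$V\times\{z_0\}\times D_{\eps}$. This contradicts Lemma~\ref{lem:ahlfors}.

Otherwise $v$ lies in $Q\setminus\{|z|>3\}$, which is the union of $E$ and
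a compact subset of $W\setminus\{z=\infty\}$. On this set $\lambda$ is
bounded in the metric $\omega(\,\cdot\,,J\,\cdot\,)$, since its norm on $E$
is $\rme^{t/2}\leq 1$. Again this contradicts Lemma~\ref{lem:ahlfors}.

\emph{Case 2: $v_{\nu}(0)\in\{t_{\nu}\}\times M\subset E$ with
$t_{\nu}\to-\infty$.}
Then $v_{\nu}$ maps the disc of radius $|t_{\nu}|$ into~$E$. After
translation by~$-t_{\nu}$, a subsequence converges to a non-constant
holomorphic map $v\colon\C\to\R\times M$.

Given $\varphi$ as in Theorem~\ref{thm:hofer}, choose a smooth non-decreasing
function $\varphi_{\nu}$ on $(-\infty,0]$ that equals
$\frac12\varphi(t-t_{\nu})$ for $t\leq-1$ and $\rme^t$ near $t=0$. Let
$\omega_{\nu}$ be the $2$-form equal to $d(\varphi_{\nu}\alpha)$ on $E$ and
to $\omega$ elsewhere. It is cohomologous to~$\omega$, and by (J3) it is
non-negative on complex lines. So for every $r>0$ we have
\[ \int_{D_r}v^*d(\varphi\alpha)
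=2\lim_{\nu\to\infty}\int_{D_r}v_{\nu}^*\omega_{\nu}\leq 2\,\omega(A).\]
Theorem~\ref{thm:hofer} now produces a contractible periodic orbit
of~$R_{\alpha}$, contrary to our assumption.
\end{proof}

\subsection{The degree of the evaluation map}

We finish with a degree argument, as in \cite{mcdu91,bgz19}.
Every $u\in\NN$ sends $\infty$ to the compact set $Q\cap\{z=\infty\}$.
By Proposition~\ref{prop:bound}, all spheres in $\NN$ therefore lie in one
compact subset of~$Q$. Standard spheres do not meet~$E$. So by
Lemma~\ref{lem:spheres}, the map
\[ \ev_0:=\ev|_{\ev^{-1}(W_0)}\colon\ev^{-1}(W_0)\longrightarrow W_0 \]
omits all points of $E$ with $t$ sufficiently negative.

The map $\ev_0$ is proper. Indeed, suppose that
$u_{\nu}(\zeta_{\nu})\to x\in W_0$, with the $u_{\nu}$ normalised. We may
assume that $(\zeta_{\nu})$ converges. If infinitely many $u_{\nu}$ are
standard, these converge to the standard sphere through~$x$. Otherwise
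almost all $u_{\nu}$ belong to~$\NN$, and a subsequence converges in
$C^{\infty}$ by Proposition~\ref{prop:bound}. In either case the limit
represents $A$ and passes through~$x$, so it belongs to~$\wtMM$.

As $W_0$ is connected, $\ev_0$ has a degree modulo~$2$. This degree is~$0$,
since $\ev_0$ is not surjective. On the other hand,
by Lemma~\ref{lem:spheres}~(iii) the point $(p_0,0,0)\in W_0$ has exactly
one preimage. It is a regular value, because the standard spheres provide
a smooth local section of~$\ev_0$. So the degree is~$1$.
This contradiction proves Theorem~\ref{thm:main}.\qed

\section{Examples}

We close with two comments on the hypotheses.

\vspace{1mm}

(1) The condition $\dim M\geq 5$ was used to find the point~$p_0$, and it
cannot be dropped. The binding of an open book on a $3$-manifold can be
embedded in $\C$ as a family of concentric circles, which is of restricted
contact type. Every closed contact $3$-manifold has a supporting open
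book~\cite{giro02}. Yet the geodesic flow on the unit cotangent bundle of
a flat $2$-torus has no contractible periodic orbit.

\vspace{1mm}

(2) The proof applies equally to a binding of restricted contact type in
$V\times\C$, where $V$ is the completion of any Liouville domain of
positive dimension. Take $J_V$ compatible and cylindrical on the end
of~$V$, and let $\psi$ be the exponential of the cylindrical coordinate
there. Subharmonicity was needed only on $\{\psi>c\}$, where it holds for
large~$c$. Standard spheres remain regular, since the linearised operator
at a constant map to $V$ is the ordinary $\bar{\partial}$-operator.

\end{document}
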